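# The vanishing of excess heat at zero ambient temperature in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nernst heat theorem has been extended to driven Markov jump processes on a fixed finite graph. We prove it for driven lattice systems with finite-range interactions, with the volume sent to infinity first. Under a finite-size condition on the zero-temperature dynamics, the quasistatic and thermodynamic limits of the excess heat exist and commute, and the specific heat vanishes with temperature uniformly in the volume. So do the latent heats, if the zero-temperature phase does not depend on the control parameters. The condition allows phase coexistence and dissipation at absolute zero. For ground states that erode their excitations we find the exact leading asymptotics, and we allow kinetic barriers that violate the known no-delay condition. An exactly solved chain shows that the finite-graph conditions can hold in every volume while the specific heat diverges.

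*Keywords:* Nernst postulate, excess heat, thermodynamic limit, interacting particle systems, Toom stability.

## 1. Introduction

The Nernst postulate is a statement about bulk matter. It concerns heat per particle, so the volume goes to infinity before the temperature goes to zero. In the opposite order the equilibrium statement is elementary, and the rigorous theory of the Third Law [7] is largely about the difference between the two orders.

In a driven system the role of heat is taken by the excess heat: the heat released in a slow transformation, minus the steady dissipation. Khodabandehlou, Maes, Maes and Netočný [1] obtained a Nernst theorem for it on a fixed finite graph. They assume that the stationary distribution settles at zero temperature (their Conditions 1a and 1b) and that the relaxation of the heat flux suffers no large delay (their Condition 2). Their bounds are sums over spanning subgraphs of the state space, and they leave aside the dependence on the number of particles. Here we take the limits in the physical order.

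Section 2 introduces the processes and the excess heat per site. Section 3 describes the space-time blocks in which our condition is expressed. Section 4 contains the results:

- Theorem 4.1 constructs the thermal response in infinite volume.
- Theorem 4.2 is the Nernst theorem, uniform in the volume.
- Theorem 4.5 treats kinetic barriers and gives the exact low-temperature law.
- Theorem 4.6 shows that the conditions of [1] do not suffice in the thermodynamic limit.

The main proofs are in Section 5, and Section 6 summarizes. Appendices A and B prove two auxiliary statements, and Appendix C treats the examples.

We close with some background. This notion of excess heat goes back to [8], and the associated heat capacity to [9]. Variants of the theorem of [1], in terms of relaxation or first-passage times and for other observables, appear in [2, 3, 4]. They all concern a fixed finite state space. For large systems there are studies of mean-field models [5] and of exactly solvable thermally driven chains [6]. We know of no earlier general Nernst theorem for the excess heat of short-range lattice systems that is uniform in the volume.

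Our tools come from the stability theory of noisy cellular automata. The erosion geometry is Toom's [10]; renormalization and continuous-time versions are due to Bramson and Gray [11] and Gray [12]. For discrete-time eroders, decay of correlations is proved in [13] and exponential cluster bounds in [14]. Lemma 3.2 is a variant of those cluster bounds, which we prove by the sparsity method of [15, 16]. Last-passage estimates like that of Appendix B are also used in [14], and finite-size criteria for ergodicity appear in [17]. Our contribution is the control of the excess heat.

## 2. Setup

### 2.1 Interacting jump process

Let $S$ be a finite set with a distinguished element $0$. Configurations are $\eta\in S^{\mathbb Z^d}$, and $\mathbf 0$ is the constant configuration. Distances are in the sup norm, and $B_i=\{j:|j-i|\le R\}$ for a fixed integer $R\geq1$.

For each site $i$ and each $m$ in a finite set $M$ there is a *move* $\eta\mapsto\eta^{i,m}$ with rate $k_\lambda(i,m;\eta)\ge0$. Moves and rates are translation covariant and involve only the spins in $B_i$. Each move has a support, containing $i$ and contained in $B_i$, outside which it changes nothing. It is *idle* on $\eta$ if $\eta^{i,m}=\eta$.

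A *volume* $\Lambda$ is a finite cube or $\mathbb Z^d$. The spins outside $\Lambda$ are kept at $0$, and sums over moves include only those supported in $\Lambda$. The generator is

$$L_\lambda f(\eta)=\sum_{i,m}k_\lambda(i,m;\eta)\,[f(\eta^{i,m})-f(\eta)].$$

The parameters are $\lambda=(T,\alpha)$, with $T=\beta^{-1}\ge 0$ and $\alpha$ in an open subset of a Euclidean space. We assume that the rates are bounded, are $C^1$ in $\lambda$ up to $T=0$, and satisfy

$$\partial_Tk_\lambda=0\quad\text{at }T=0.\tag{2.1}$$

Bounded Arrhenius, Metropolis and Glauber rates qualify, provided each energy in an exponent either vanishes identically or stays away from zero.

### 2.2 Excess heat

We impose local detailed balance. For $T>0$, every possible transition has a reverse, and the ratio of their rates is $\exp[\beta q_\alpha(i,m;\eta)]$. The heat $q_\alpha$ is independent of $T$, continuous in $\alpha$, and zero for idle moves. Put

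$$\mathcal P_j(\eta)=\sum_m k_\lambda(j,m;\eta)\,q_\alpha(j,m;\eta),\qquad \mathcal P=\sum_j\mathcal P_j,\qquad \bar P=\sum_{m\in M}\max_\eta|k_\lambda q_\alpha|(0,m;\eta).$$

The *phase* $\rho^\Lambda_\lambda$ is the long-time limit, when it exists, of the law of the process started from $\mathbf 0$.

A protocol is a $C^1$ curve $\Gamma=(\lambda(s))_{0\le s\le1}$, extended by $\lambda(0)$ for $s<0$. Run the process with parameters $\lambda(\varepsilon t)$, and let $\mu_t$ be its law, with $\mu_t=\rho^\Lambda_{\lambda(0)}$ for $t\le0$. The excess heat at site $j$ is

$$Q^\Lambda_\varepsilon(j)=\int_0^{1/\varepsilon}\big[\mu_t(\mathcal P_j)-\rho^\Lambda_{\lambda(\varepsilon t)}(\mathcal P_j)\big]\,dt,$$

where $\mathcal P_j$ is taken at $\lambda(\varepsilon t)$. For an irreducible process in a finite volume, $\sum_jQ^\Lambda_\varepsilon(j)$ is the excess heat of [1]. The response coefficient of [1] is

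$$\langle\nabla_\lambda V_\lambda\rangle=-(\nabla_\lambda\rho^\Lambda_\lambda)(V_\lambda),\qquad V_\lambda=\int_0^\infty e^{tL_\lambda}\big[\mathcal P-\rho^\Lambda_\lambda(\mathcal P)\big]dt.\tag{2.2}$$

## 3. Block elements

All processes are built on one probability space by the usual graphical construction [18]. Let $\bar k$ bound the rates. The *marks* are the points $(i,m,t,u)$ of a unit-intensity Poisson process on $\mathbb Z^d\times M\times\mathbb R\times[0,\bar k]$. Under the *$\lambda$-rule* in $\Lambda$, a mark replaces $\eta$ by $\eta^{i,m}$ if the move is supported in $\Lambda$ and $u\le k_\lambda(i,m;\eta)$.

A *chain* is a path running backward in time that stays at its site, except that at a mark $(i,m,t,u)$ it may jump between two sites of $B_i$. If only marks with $u\le\bar u$ are used, counting chains gives

$$\mathbb P(\text{a chain from a given site makes $n$ jumps within time }t)\le\frac{(|M|(2R+1)^{2d}\,\bar u\,t)^n}{n!}.\tag{3.1}$$

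Fix an integer $\ell\ge2R$ and a time $\tau>0$. The *cell* $x\in\mathbb Z^d$ is $\ell x+\{0,\dots,\ell-1\}^d$. The *block* $z=(x,n)\in\mathbb Z^{d+1}$ is that cell during $((n-1)\tau,n\tau]$.

**Definition 3.1.** A *geometry* consists of an integer $r\ge1$, vectors $v_1,\dots,v_A\in\mathbb R^d$ and numbers $c_1,\dots,c_A$, with $\sum_av_a=0$ and $\sum_ac_a>0$. Put $r'=2r+2$ and

$$\Pi_a=\{y\in\mathbb Z^d:|y|\le r,\ v_a\cdot y\ge c_a\}.$$

(a) The *$a$-parents* of $(x,n)$ are the blocks $(x+y,n-1)$ with $y\in\Pi_a$. Its *window* consists of the blocks $(y,n)$ with $|y-x|\le r+1$.

(b) The *closure* $[N]$ of a set of blocks $N$ is the smallest superset of $N$ that contains $z$ whenever, for every $a$, it contains an $a$-parent of $z$.

(c) $\operatorname{rad}(z)$ is the supremum of the distances from $z$ reached by paths of unit steps that start at $z$ and stay within distance $r'$ of $[N]$. It is zero if there is no such path.

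**Lemma 3.2.** There are $\delta_0>0$ and constants $K_p$, depending only on $d$ and the geometry, with the following property. Suppose that each event $\{z\in N\}$ is determined by the marks in the window of $z$, and has probability at most $\delta_0$ for all $z$ outside a deterministic set of diameter at most $r'$. Then for all $z$ and all $l,p\ge1$,

$$\mathbb P(\operatorname{rad}(z)\ge l)\le K_p\,l^{-p}.$$

*Proof.* See Appendix A. ∎

Next choose a set of *regular* patterns on a cell, containing the zero pattern. Let $U$ be the union of the cells $|y|\le r$.

**Definition 3.3.** A *history* is a trajectory that vanishes outside $\Lambda$ and whose spins in $U$ change only at marks, as the rule prescribes. The other spins of $\Lambda$ may behave arbitrarily. The block $(0,1)$ is *sound* if all histories $X,X'$ satisfy the following.

- **(H1)** $X_\tau$ is regular on cell $0$ if, for some $a$, $X_0$ is regular on all cells of $\Pi_a$. The same holds if $X$ is started from $\mathbf 0$ at a time in $[0,\tau]$.
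- **(H2)** If $X_0$ and $X'_0$ are regular on all cells of $U$, then $X_\tau=X'_\tau$ on cell $0$.
- **(H3)** If moreover $X_0=X'_0$ on $U$, then $X_t=X'_t$ on cell $0$ for all $t\in[0,\tau]$.

Soundness of other blocks is defined by translation. It depends only on the marks in the window.

## 4. Main results

Our dynamical condition involves only finite windows.

**Condition H at $\lambda_0$.** There are a geometry, $\ell$, $\tau$ and a set of regular patterns such that, in every volume, every block is sound for the $\lambda_0$-rule with probability at least $1-\delta_0/4$.

**Theorem 4.1.** Under Condition H, $\lambda_0$ has a compact convex neighborhood $\mathcal O$ in parameter space on which the following hold.

(a) The phase $\rho_\lambda^\Lambda$ exists in every volume and is stationary.

(b) There are vectors $D^\Lambda_\lambda(j)$, continuous in $\lambda$ uniformly in $\Lambda$ and $j$, such that for every protocol in $\mathcal O$,

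$$\lim_{\varepsilon\downarrow0}\ \sup_{\Lambda,j}\Big|Q^\Lambda_\varepsilon(j)-\int_\Gamma d\lambda\cdot D^\Lambda_\lambda(j)\Big|=0 .$$

(c) As $\operatorname{dist}(j,\Lambda^c)\to\infty$, $D^\Lambda_\lambda(j)$ converges to $D_\lambda:=D^{\mathbb Z^d}_\lambda(0)$, uniformly on $\mathcal O$. If the finite-volume processes are irreducible, $\sum_jD_\lambda^\Lambda(j)$ equals (2.2), and $|\Lambda|^{-1}\langle\nabla_\lambda V_\lambda\rangle\to D_\lambda$.

Write $D=(-C,\hat D)$. The specific heat $C$ belongs to the variable $T$, and the latent heats $\hat D$ to $\alpha$.

**Theorem 4.2 (Nernst theorem).** Let Condition H hold at $\lambda_0=(0,\alpha_0)$. There is a constant $K$ such that, on $\mathcal O$,

$$\sup_{\Lambda,j}|C^\Lambda_\lambda(j)|\le K\max_{m,\eta}|\partial_Tk_\lambda(0,m;\eta)|.\tag{4.1}$$

In particular, the infinite-volume specific heat vanishes as $T\downarrow0$, exponentially in $\beta$ for Arrhenius rates.

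If $\rho^\Lambda_{(0,\alpha)}$ does not depend on $\alpha$, then also $\hat D^\Lambda_\lambda(j)\to0$, uniformly in $\alpha$ near $\alpha_0$, in $j$, and in all such $\Lambda$.

The last hypothesis corresponds to Condition 1a of [1]. Nothing like Condition 1b is assumed about the stationary measure, since the local assumption (2.1) suffices.

Condition H can often be read off from the rates. Fix the following *data*: integer vectors $v_1\ne0,v_2,\dots,v_A$ with sum zero, a height $\chi:S\to\{0,\dots,\bar\chi\}$ vanishing exactly at $0$, a constant $K_0\ge1$, and a move type $m_0$ with single-site support. Call $j$ *exposed* in $\eta$ if $\eta(j')=0$ whenever $v_1\cdot j'>v_1\cdot j$.

**Definition 4.3.** Let $\kappa>0$ and $\nu\geq0$. The rates at $\lambda$ are *$(\kappa,\nu)$-erosive* if the following hold.

- **(E1)** A transition of rate $>\nu$ that raises the height of some site has rate at most $K_0\kappa$.
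- **(E2)** If $\eta\to\eta'$ has rate $>\nu$ and $\eta$ vanishes on a half-space $\{j:v_a\cdot j\ge c\}$, then so does $\eta'$.
- **(E3)** No transition of rate $>\nu$ raises the height of an exposed site.
- **(E4)** If $j$ is exposed and $\eta(j)\ne0$, the move $(j,m_0)$ lowers its height and has rate at least $\kappa$.

No monotonicity is required. Apart from (E4), transitions that raise no height are unrestricted.

**Proposition 4.4.** (a) Condition H holds if

$$\sup_{\Lambda,j}\mathbb P\big(X_t(j)\text{ is not the same for all initial configurations}\big)=o(t^{-d}).$$

(b) There is $\epsilon_0>0$ such that Condition H holds for $(\kappa,\nu)$-erosive rates with $\nu\le\epsilon_0\kappa$. The geometry, $\ell$, $\kappa\tau$ and $\epsilon_0$ depend only on $d,R,|M|$ and the data.

*Proof.* See Appendix B. ∎

Let $\partial$ be the derivative with respect to one parameter, and $D^\partial$ the corresponding component of $D^\Lambda_\lambda(j)$. Put $k'=\max|\partial k_\lambda|$. Let $\nu_0$ and $k_0'$ be the maxima of $k_\lambda(0,m;\mathbf 0)$ and $|\partial k_\lambda(0,m;\mathbf 0)|$ over the moves that are not idle on $\mathbf 0$. By (E2), $\nu_0\le\nu$.

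**Theorem 4.5.** (a) For $(\kappa,\nu)$-erosive rates with $\nu\le\epsilon_0\kappa$, and every $\theta\in(0,1)$,

$$\sup_{\Lambda,j}|D^\partial|\le K_\theta\,\frac{\bar P}{\kappa^{2}}\Big[k_0'+k'\,(\nu_0/\kappa)^{1-\theta}\Big],\tag{4.2}$$

where $K_\theta$ depends only on $\theta,d,R,|M|$ and the data.

(b) Fix $\alpha$. Let the zero-temperature rates be $(\kappa,0)$-erosive, and let all $\partial_Tk_\lambda$ be exponentially small in $\beta$. Suppose that the possible transitions out of $\mathbf 0$ satisfy $\partial_Tk_\lambda(0,m;\mathbf 0)\sim\partial_T(a_me^{-\beta\Delta_m})$ with $a_m,\Delta_m>0$. With $\Delta=\min_m\Delta_m$,

$$C_\lambda\sim\beta^2\Delta\,e^{-\beta\Delta}\sum_{m:\Delta_m=\Delta}a_m\Theta_m,\qquad \Theta_m=\mathbb E\int_0^\infty t\,\mathcal P(X_t)\,dt\in(0,\infty).\tag{4.3}$$

In $\Theta_m$, the process and the power are taken at $T=0$, and $X_0=\mathbf 0^{0,m}$.

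Part (a) allows a kinetic barrier $\kappa=e^{-\beta b}$. Suppose that $\nu/\kappa\to0$ and that $\nu_0$ and $k'_0$ are $O(\beta^2e^{-\beta\Delta})$. Then $D^\partial$ vanishes exponentially whenever $\Delta>3b$. If also $k'=O(\beta^2\kappa)$, it suffices that

$$\Delta>2b.\tag{4.4}$$

Example C.2 shows that (4.4) is sharp, and that it covers systems violating Condition 2 of [1].

Conversely, the conditions of [1] do not control the thermodynamic limit. Consider an even number of particles on a ring of $n\ge3$ sites, at most one per site, and let $F,\Delta>0$. A particle hops to an empty right or left neighbor at rates $1/(1+e^{-\beta F})$ and $1/(1+e^{\beta F})$ respectively. Two adjacent particles annihilate at rate $1/(1+e^{-\beta\Delta})$. Two adjacent empty sites are filled at rate $1/(1+e^{\beta\Delta})$.

**Theorem 4.6.** Every such ring satisfies Conditions 1a, 1b and 2 of [1], and its heat capacity $C_n$ vanishes as $T\downarrow0$. However, with $y=\tanh(\beta\Delta/4)$,

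$$\lim_{n\to\infty}\frac{C_n}{n}=\frac{\beta^2\Delta^2}{16}(1-y^2)+\frac{\beta^2F\Delta}{32}\tanh\Big(\frac{\beta F}2\Big)\frac{y(1+y^2)(3-y^2)}{1-y^2}.\tag{4.5}$$

This diverges as $\frac1{32}\beta^2F\Delta\,e^{\beta\Delta/2}$, for every $F>0$.

The key to Theorems 4.1, 4.2 and 4.5 is a bound on the effect of one move on the later dissipation. Put

$$G^{t}_{i,m,j}(\eta)=e^{tL_\lambda}\mathcal P_j(\eta^{i,m})-e^{tL_\lambda}\mathcal P_j(\eta).$$

**Proposition 4.7.** Assume Condition H and let $\lambda\in\mathcal O$. Let $\mu$ be a phase with parameters in $\mathcal O$, or any law $\mu_t$ of a protocol in $\mathcal O$. For all $p$, uniformly in the volume,

$$\mu\big(|G^t_{i,m,j}|\big)\le K_p\,\bar P\,\big(1+t/\tau+|i-j|/\ell\big)^{-p},\tag{4.6}$$

with $K_p$ depending only on $d$ and the geometry. The vectors of Theorem 4.1 are

$$D^\Lambda_\lambda(j)=-\sum_{i,m}\int_0^\infty t\;\rho^\Lambda_\lambda\big(\nabla_\lambda k_\lambda(i,m;\cdot)\,G^t_{i,m,j}\big)\,dt.\tag{4.7}$$

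## 5. Proofs

### 5.1 Spreading of discrepancies

Assume Condition H at $\lambda_0$. Choose an open set $I$ containing the finitely many values of $k_{\lambda_0}$, and call a mark *exceptional* if $u\in I$. Take $I$ so small that a window contains an exceptional mark with probability at most $\delta_0/2$. Then choose $\mathcal O$ so that all $\lambda$-rules with $\lambda\in\mathcal O$ agree at the other marks.

An *admissible* process lives in some volume and starts from $\mathbf 0$ at some time. It follows the $\lambda_0$-rule at the non-exceptional marks. At each exceptional mark it follows the rule of some $\lambda\in\mathcal O$ or does nothing. In addition, one move may be forced on it at a deterministic place and time.

Let $X,X'$ be admissible in volumes $\Lambda,\Lambda'$, with at most one forced move between them. Let $\mathcal S$ be the set of blocks that

- contain a mark acting as different maps in the two processes, or
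- contain the forced move or a site of $\Lambda\triangle\Lambda'$, or
- begin before the later starting time.

**Lemma 5.1.** For every block $z$ and all $l,p\ge1$,

$$\mathbb P(X\text{ and }X'\text{ differ somewhere in }z)\le K_p\,l^{-p}+\mathbb P(\operatorname{dist}(z,\mathcal S)\le l).\tag{5.1}$$

The constants depend only on $d$ and the geometry.

*Proof.* Let $N$ consist of the blocks that are unsound in $\Lambda$ or in $\Lambda'$, or whose window contains an exceptional mark or the forced move. Lemma 3.2 applies to $N$.

If either process is irregular on cell $x$ at time $n\tau$, then $(x,n)\in[N]$. In the time layer where the process starts, this is the second part of (H1). In later layers, an irregular block outside $N$ has an irregular $a$-parent for every $a$, by the first part of (H1). The claim follows by induction on $n$.

Now let $z=(x,n)$ be farther than $r'$ from $[N]\cup\mathcal S$. At times $(n-2)\tau$ and $(n-1)\tau$, both processes are regular on all cells within distance $2r$ of $x$. The blocks $(y,n-1)$ with $|y-x|\le r$ are sound, and both processes follow the same rule in their windows. By (H2), the processes agree on these cells at time $(n-1)\tau$. By (H3), they agree throughout $z$.

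Finally, trace a discrepancy backward in time. A mark that acts identically in both processes can create a discrepancy in $B_i$ only if there was one in $B_i$ just before. We thus obtain a chain of discrepancies ending within distance $1$ of $\mathcal S$. Since $\ell\ge2R$, it visits a unit-step path of blocks. By the previous paragraph, all these blocks lie within $r'$ of $[N]\cup\mathcal S$.

Stop the path when it first comes within $r'$ of $\mathcal S$. This gives $\operatorname{dist}(z,\mathcal S)\le\operatorname{rad}(z)+r'+1$ for every block $z$ containing a discrepancy. Lemma 3.2 now yields (5.1). ∎

Apply the lemma to two processes that differ only in their starting times. It shows that $X_t(j)$ converges in probability as the starting time tends to $-\infty$. For constant $\lambda$ the limit law is stationary, by the Feller property. This proves Theorem 4.1(a). The laws $\mu_t$ arise as the same kind of limit.

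Next take two such limit processes, with time-dependent parameters $\lambda_s$ and $\lambda'_s$, in volumes that agree within distance $(l+2)\ell$ of $j$. The rates are Lipschitz on $\mathcal O$, so (5.1) gives

$$\mathbb P(X_t(j)\ne X'_t(j))\le K_p\,l^{-p}+K\,l^{d+1}\sup_{|s-t|\le(l+1)\tau}|\lambda_s-\lambda'_s|.\tag{5.2}$$

*Proof of (4.6).* Let $X$ start at $t_0$, follow the given parameters until a time $s$, and use $\lambda$ afterwards. Let $X'$ be the same process with the move $(i,m)$ forced at time $s$. By the Markov property,

$$\mathbb E|G^t_{i,m,j}(X_s)|\le2\bar P\;\mathbb P(X_{s+t}\ne X'_{s+t}\text{ on }B_j).$$

The cube $B_j$ meets at most $2^d$ cells. The set $\mathcal S$ consists of the block of $(i,s)$ and the layers up to $t_0$. Apply (5.1) and let $t_0\to-\infty$, using that $G^t_{i,m,j}$ is continuous. ∎

### 5.2 Quasistatic analysis

Define $D^\Lambda_\lambda(j)$ by (4.7). By (4.6) with $p>d+2$, the expression converges absolutely and

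$$|D^\partial|\le K\,\ell^d\tau^2\,\bar P\,k'.\tag{5.3}$$

*Continuity and the thermodynamic limit.* Fix $t$, $m$ and $i-j$. Deleting the marks farther than $l$ from $j$ turns $G^t_{i,m,j}$ into a local function. By (3.1), the error tends to zero as $l\to\infty$, uniformly in $\eta,\lambda,\Lambda$ and $j$. The local function is continuous in $\lambda$, and it depends on $\Lambda$ only through a finite neighborhood of $j$.

Together with (5.2), this shows that each term in (4.7) is continuous in $\lambda$, uniformly in $\Lambda$ and $j$. It also shows that each term converges to its infinite-volume value as $\operatorname{dist}(j,\Lambda^c)\to\infty$, uniformly in $\lambda$. Dominated convergence, with (4.6), transfers both properties to $D^\Lambda_\lambda(j)$.

*Identification with (2.2).* For a finite irreducible process put $\Psi=\int_0^\infty t\,e^{tL}[\mathcal P-\rho(\mathcal P)]\,dt$, so that $L\Psi=-V$. Differentiating $\rho L=0$ gives

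$$(\nabla\rho)(V)=\rho\big((\nabla L)\Psi\big)=-\sum_jD^\Lambda_\lambda(j).$$

Sites near the boundary form a vanishing fraction of a large cube, and (5.3) bounds their terms. This proves Theorem 4.1(c).

*The quasistatic limit.* Let $\Lambda$ be finite. Write $\lambda=\lambda(s)$ and $t_1=s/\varepsilon$. Duhamel's formula reads

$$\mu_{t_1}(\mathcal P_j)-\mu_{t_1-t_2}(e^{t_2L_\lambda}\mathcal P_j)=\int_0^{t_2}\mu_{t_1-t}\big((L_{\lambda(s-\varepsilon t)}-L_\lambda)\,e^{tL_\lambda}\mathcal P_j\big)\,dt.$$

By Lemma 5.1, the subtracted term tends to $\rho^\Lambda_\lambda(\mathcal P_j)$ as $t_2\to\infty$. Therefore

$$Q^\Lambda_\varepsilon(j)=\int_0^1\!ds\int_0^\infty\!dt\sum_{i,m}\mu_{s/\varepsilon-t}\Big(\frac{k_{\lambda(s-\varepsilon t)}-k_{\lambda(s)}}{\varepsilon}(i,m;\cdot)\;G^t_{i,m,j}\Big),$$

with $G$ taken at $\lambda(s)$. By (4.6), the summand is at most $Kt(1+t/\tau+|i-j|/\ell)^{-p}$.

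Fix $s>0$, $t$, $m$ and $i-j$. The difference quotient tends to $-t\,\dot\lambda(s)\cdot\nabla_\lambda k_\lambda$. By (5.2) and the local approximation of $G$, replacing $\mu_{s/\varepsilon-t}$ by $\rho^\Lambda_{\lambda(s)}$ causes an error that vanishes with $\varepsilon$, uniformly in $\Lambda$ and $j$. Dominated convergence gives Theorem 4.1(b), uniformly over the finite volumes.

For fixed $\varepsilon$, (5.2) gives $Q_\varepsilon^\Lambda(j)\to Q_\varepsilon^{\mathbb Z^d}(j)$ as $\Lambda\uparrow\mathbb Z^d$. The infinite volume is therefore included. This completes the proofs of Theorem 4.1 and Proposition 4.7. ∎

### 5.3 Low-temperature behavior

*Proof of Theorem 4.2.* Inequality (4.1) is (5.3). Its right-hand side tends to zero by (2.1).

Suppose that $\rho=\rho^\Lambda_{(0,\alpha)}$ is independent of $\alpha$. Differentiating $\rho(L_{(0,\alpha)}f)=0$ gives $\rho((\nabla_\alpha L)f)=0$ for local $f$.

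This extends to every continuous $f$ whose single-site oscillations are summable: set the spins outside a growing cube to $0$ and use dominated convergence. By (3.1), $f=e^{tL}\mathcal P_j$ is such a function. Hence, in the $\alpha$-components of (4.7) at $T=0$, the sum over $(i,m)$ vanishes for every $t$. Thus $\hat D^\Lambda_{(0,\alpha)}(j)=0$, and the uniform continuity in Theorem 4.1(b) finishes the proof. ∎

*Proof of Theorem 4.5(a).* Use Proposition 4.4(b) at $\lambda_0=\lambda$. The numbers $\ell$ and $\kappa\tau$ are fixed. For $\epsilon_0$ small, we may therefore include $[0,\nu]$ in $I$.

Compare the process with the admissible one that ignores all marks with $u\le\nu_0$. The latter stays at $\mathbf 0$. By (5.1), the event $\mathcal E_i=\{\eta\not\equiv0\text{ on }B_i\}$ has probability at most $K_pl^{-p}+Kl^{d+1}\nu_0/\kappa$ for every $l$. If $\nu_0=0$, let $l\to\infty$. Otherwise take $l=(\kappa/\nu_0)^{\theta/(d+1)}$ and $p$ large. In both cases,

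$$\rho^\Lambda_\lambda(\mathcal E_i)\le K_\theta(\nu_0/\kappa)^{1-\theta}.\tag{5.4}$$

Split each expectation in (4.7) according to $\mathcal E_i$. Off $\mathcal E_i$, either the move is idle and $G=0$, or $|\partial k|\le k_0'$. This part contributes at most $K\bar P\kappa^{-2}k'_0$.

On $\mathcal E_i$, use $|G|\le2\bar P$ and take a weighted geometric mean of the bounds (5.4) and (4.6):

$$\rho^\Lambda_\lambda\big(1_{\mathcal E_i}|G^t_{i,m,j}|\big)\le K\bar P\,(\nu_0/\kappa)^{(1-\theta)^2}(1+t/\tau+|i-j|/\ell)^{-p\theta}.$$

Choose $p\theta>d+2$, sum and integrate. Since $\theta$ is arbitrary, (4.2) follows. ∎

*Proof of Theorem 4.5(b).* By continuity, at small $T$ the rates are $(\kappa/2,\nu)$-erosive, with $K_0$ replaced by $4K_0$ and with $\nu\to0$. Also $\nu_0=O(e^{-\beta\Delta})$. Since $k'$ is exponentially small, the contribution of the events $\mathcal E_i$ is $o(e^{-\beta\Delta})$ for small $\theta$. The remaining part of $C_\lambda$ is

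$$\sum_m\partial_Tk_\lambda(0,m;\mathbf 0)\sum_i\int_0^\infty t\,\rho_\lambda\big(1_{\mathcal E_i^c}G^t_{i,m,0}\big)\,dt.$$

The inner sum is continuous at $T=0$ by the argument of Section 5.2. At $T=0$ the configuration $\mathbf 0$ is absorbing and dissipates nothing. By translation invariance the inner sum then equals $\Theta_m$, which is finite by (4.6).

It remains to show that $\Theta_m>0$. The rates are bounded, so a transition with $q<0$ has rate zero at $T=0$. Hence $\mathcal P\ge0$ there. By Lemma 5.1, the expected number of nonzero spins after the forced move tends to zero, so the process returns to $\mathbf 0$. Its last transition has positive rate, while the reverse transition has rate zero. This forces $q>0$, so $\mathcal P>0$ in the preceding state. ∎

## 6. Summary and conclusion

For a lattice system, the thermal response is the first time-moment (4.7) of the dissipation caused by one forced move. Condition H confines the effect of that move to a space-time region whose size has all moments finite, uniformly in the volume. The thermodynamic limit, the quasistatic limit and the Nernst theorem follow. Theorems 4.1 and 4.2 use only that $\mathcal P_j$ is local and continuous in $\lambda$, so they apply equally to other such observables, for instance currents.

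Condition H is sufficient, and we do not claim that it is necessary. On a single fixed graph, our results do not cover every barrier landscape allowed by Condition 2 of [1], although they cover some that it excludes. Theorem 4.6 shows that some hypothesis beyond those of [1] is unavoidable in the thermodynamic limit.

## Appendix A. Proof of Lemma 3.2

Put $\bar c=A^{-1}\sum_ac_a$ and $f_a(x,n)=[v_a\cdot x+(c_a-\bar c)n]/\bar c$. These linear forms sum to zero, and $f_a$ increases by at least $1$ from a point to an $a$-parent. Choose $g\ge1$ with $|f_a(z)|\le g|z|$, and let $g'=1+gr$. Define the scales

$$s_0=r',\qquad h_n=(1+2rA(g+g'))\,s_n,\qquad b_n=48\,rg'\,2^nh_n,\qquad s_{n+1}=4b_n .$$

Then $\log b_n=O(n^2)$ and $b_n\ge8h_n$. By induction,

$$2\Big(r+1+\sum_{k<n}b_k\Big)\le s_n.\tag{A.1}$$

Let $N_0=N$. Let $N_{n+1}$ consist of the $w\in N_n$ for which some $w'\in N_n$ has $s_n<|w-w'|\le b_n$. The points of $N_n\setminus N_{n+1}$ have *rank* $n$. For two points of rank $n$,

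$$|w-w'|\le b_n\ \Longrightarrow\ |w-w'|\le s_n.\tag{A.2}$$

Let $Y_n$ be the union of the balls of radius $2h_n$ centered at the points of rank $n$, and let $W_n=\bigcup_{k<n}Y_k$.

**Step 1.** *A path of $l$ steps, each from a point to one of its parents, has at most $l/(2g')+s_n$ points in $W_n$.*

Consider two visits to $Y_k$ at most $b_k/(2r)$ steps apart. The corresponding centers are within $b_k/2+4h_k\le b_k$ of each other, hence within $s_k$. Time decreases by one at each step, so the visits are at most $5h_k$ steps apart. The path therefore visits $Y_k$ at most $6h_k(2rl/b_k+1)$ times. Sum over $k<n$ and use (A.1).

**Step 2.** *Every point of $E_n:=[N\setminus N_n]$ is within $h_k$ of a point of rank $k$, for some $k<n$.*

This is trivial for $n=0$. Assume it for $n$. Build $E_{n+1}$ from $N\setminus N_{n+1}$ in stages, and for each added point fix one $a$-parent of an earlier stage for every $a$.

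A point $z\in E_{n+1}\setminus E_n$ either has rank $n$ or has a fixed parent outside $E_n$. Following fixed parents outside $E_n$, one always ends at a point of rank $n$. Call these endpoints the origins of $z$. We show by induction on the stage that they all lie within $h_n$ of $z$.

By that induction hypothesis, applied to the parents, the origins lie within $h_n+r$ of $z$. By (A.2), they are within $s_n$ of each other.

For each $a$, construct a path from $z$ as follows. Take the fixed $a$-parent whenever it is outside $E_n$, and otherwise any fixed parent outside $E_n$. The second case occurs only at points within $r$ of $E_n$, hence in $W_n$. Such a step lowers $f_a$ by at most $gr$. If the path has $l_a$ steps and ends at $w_a$, Step 1 gives

$$f_a(w_a-z)\ge l_a/2-g's_n.$$

On the other hand, because the forms sum to zero,

$$\sum_af_a(w_a-z)=\sum_af_a(w_a-w_1)\le Ags_n .$$

Hence $l_1\le2A(g+g')s_n$, and every origin is within $rl_1+s_n\le h_n$ of $z$.

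**Step 3.** *A unit-step path in $W_n$ has diameter at most $s_n$.*

Assume this for $n$, and take a path in $W_{n+1}$ that meets $Y_n$. Consecutive visits to $Y_n$ are at distance at most $s_n+2$, so their centers are within $6h_n$ of each other. Repeated use of (A.2) keeps all these centers within $s_n$ of the first one. The whole path is then within $5h_n$ of that center, and $10h_n\le s_{n+1}$.

**Step 4.** Let $p_n=\sup_z\mathbb P(z\in N_n)$. By (A.1), the events $\{w\in N_n\}$ and $\{w'\in N_n\}$ are independent when $|w-w'|>s_n$. Of two points farther apart than $s_0$, at least one obeys the bound $\delta_0$. Therefore

$$p_1\le(2b_0+1)^{d+1}\delta_0,\qquad p_{n+1}\le(2b_n+1)^{d+1}p_n^2.$$

Since $\sum_n2^{-n}\log b_n<\infty$, a small enough $\delta_0$ gives $p_n\le e^{-2^n}$ for all $n\ge1$. Almost surely every point of $N$ then has a finite rank. Thus $[N]=\bigcup_nE_n$, and by Step 2 the $r'$-neighborhood of $[N]$ lies in $\bigcup_kY_k$.

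Suppose that for every $k\ge n$ there is no point of $N_k$ within $b_k$ of $z$. Then the ball of radius $b_n/2$ around $z$ misses all $Y_k$ with $k\ge n$. By Step 3, $\operatorname{rad}(z)\le s_n$. Consequently, for $n\geq1$,

$$\mathbb P(\operatorname{rad}(z)>s_n)\le\sum_{k\ge n}(2b_k+1)^{d+1}e^{-2^k}\le K_p\,s_{n+1}^{-p}.$$

This proves the lemma. ∎

## Appendix B. Proof of Proposition 4.4

By translation it suffices to treat the block $(0,1)$.

**(a)** Declare all patterns regular. Take $A=1$, $v_1=0$, $c_1=1$ and $\tau=\ell$. Then (H1) is trivial.

By (3.1), for a large fixed $r$, no chain from cell $0$ leaves $U$ during $[0,\tau]$, except with probability at most $\ell^de^{-\ell}$. On that event, every history agrees on cell $0$ with the true evolution of its initial configuration, and this depends only on the initial spins in $U$. So (H3) holds, and (H2) fails with probability at most $\ell^d\,o(\ell^{-d})$. Take $\ell$ large.

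**(b)** Only the zero pattern is regular. With $\|\cdot\|$ the sum of the absolute values of the coordinates, put

$$c_a=-2\|v_a\|\quad(a\ge2),\qquad c_1=1+2\sum_{a\ge2}\|v_a\|,\qquad H_a=\{j:v_a\cdot j\ge\ell(c_a+\|v_a\|)\}.$$

A configuration that vanishes on the cells of $\Pi_a$ vanishes on $U\cap H_a$. For $a\ge2$, $H_a$ contains cell $0$.

*Passage times.* Set $t(j)=0$ on $H_1$. For other $j$, let $t^-(j)$ be the maximum of $t(j')$ over the sites with $|j'-j|\le2R$ and $v_1\cdot j'>v_1\cdot j$. Let $t(j)$ be the time of the $\bar\chi$-th mark $(j,m_0,t,u)$ with $u\le\kappa$ after $t^-(j)$.

The time $t^-(j)$ depends only on marks at sites with a larger value of $v_1\cdot j'$. Hence the increments $t(j)-t^-(j)$ are independent, and each is a sum of $\bar\chi$ exponential times of rate $\kappa$.

For $j$ in cell $0$, $t(j)$ is a maximum of at most $(4R+1)^{dc\ell}$ sums of at most $c\ell$ increments, where $c=c_1+2\|v_1\|$. The exponential Chebyshev inequality gives

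$$\mathbb P(t(j)>\tau)\le\big[2^{\bar\chi}(4R+1)^d\big]^{c\ell}e^{-\kappa\tau/2}\le e^{-\ell}$$

for $\tau=K_1\ell/\kappa$ with $K_1$ large and independent of $\ell$.

*Choice of constants.* Call a mark *slow* if $u\le K_0\kappa$. By (3.1), we can fix $r$, independently of $\ell$, so that a chain of slow marks from cell $0$ leaves $U$ during $[0,\tau]$ with probability at most $\ell^de^{-\ell}$. This fixes the geometry and $\delta_0$.

Now take $\ell$ large, and then $\epsilon_0$ small. With probability at least $1-\delta_0/4$:

- $t(j)\le\tau$ on cell $0$;
- no chain of slow marks from cell $0$ leaves $U$;
- the window contains no mark with $u\le\nu$.

We show that the block is then sound. Every executed transition has rate $>\nu$, so by (E1) only slow marks can raise a height.

Let $J_t$ be the set of $j\in U$ such that no chain of slow marks from $(j,t)$ leaves $U$ by time $0$. It decreases with $t$ and contains cell $0$. If $B_i$ meets $J_s$ for a slow mark $(i,m,s,u)$, then $B_i\subset J_{s-}$. At such a mark we apply (E2)–(E4) to the configuration equal to $X_{s-}$ on $B_i$ and to $0$ elsewhere.

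*Half-spaces stay empty.* Let $H$ be a half-space as in (E2). If a history initially vanishes on $U\cap H$, it vanishes on $J_t\cap H$ at all later times $t$. This follows from (E2) by induction over the marks. It gives (H1) for $a\ge2$. With $H\supset U$ it gives (H2), (H3) and the second part of (H1).

*The front advances.* Let $X_0$ vanish on $U\cap H_1$. We claim that $X_t(j)=0$ whenever $j\in J_t$ and $t\ge t(j)$. This is known on $H_1$ and trivial outside $\Lambda$. For other $j$, use downward induction on $v_1\cdot j$.

Consider a slow mark with $j\in B_i$ at a time $s\in(t^-(j),t]$. Then $B_i\subset J_{s-}$. By the induction hypothesis, all $j'\in B_i$ with $v_1\cdot j'>v_1\cdot j$ carry the spin $0$, so $j$ is exposed. By (E3), the height at $j$ never increases during $(t^-(j),t]$. By (E4), each of the $\bar\chi$ marks defining $t(j)$ lowers it if it is positive.

This proves the claim, and with it (H1) for $a=1$. ∎

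## Appendix C. Examples and illustrations

**Example C.1 (phase coexistence).** Take $d=2$ and $S=\{0,1\}$. The rates of $0\to1$ and $1\to0$ at a site depend on its north and east neighbors, with $\Delta_0,\Delta_1,\Delta_2>0$:

| north and east neighbors | $0\to1$ | $1\to0$ |
|---|---|---|
| both zero | $e^{-\beta\Delta_0}$ | $1$ |
| both nonzero | $1$ | $e^{-\beta\Delta_1}$ |
| otherwise | $e^{-\beta\Delta_2}$ | $e^{-\beta\Delta_2}$ |

This is Toom's model in continuous time. It is driven. Starting from $\mathbf 0$, occupy a site and then its east neighbor, and empty them in the same order: the heat around this loop is $-\Delta_0$.

At $T=0$ the rates are $(1,0)$-erosive, with $v_1=(1,1)$, $v_2=(-1,0)$ and $v_3=(0,-1)$. The same holds with the two spin values exchanged. By (5.4), the two resulting phases are distinct at low temperature.

An isolated excitation decays at rate $1$ and creates no others. By (4.3), the specific heats of the two phases are asymptotic to $\beta^2\Delta_0^2e^{-\beta\Delta_0}$ and $\beta^2\Delta_1^2e^{-\beta\Delta_1}$.

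**Example C.2 (dissipation behind a barrier).** In Example C.1, replace the spin $1$ by three spins of height one. Each is connected to $0$ by the rates of the table, multiplied by $\kappa=e^{-\beta b}$ with $b>0$. The three spins rotate cyclically at rate $1$, and backward at rate $e^{-\beta F}$, where $F\ge b$.

These rates are $(\kappa,\nu)$-erosive with $\nu/\kappa\to0$. Moreover $k'=O(\beta^2\kappa)$ for $\partial=\partial_T$, and $\Delta=b+\Delta_0$. By (4.4), the specific heat vanishes uniformly in the volume when $\Delta_0>b$.

The one-site volume is the centered triangle of [1, Appendix C], which violates Condition 2. There the probability of a nonzero spin is $w=3/(3+e^{\beta\Delta_0})$, and it relaxes at rate $\kappa/(1-w)$. Formula (2.2) gives

$$C=\beta^2\Delta_0\,w(1-w)\big[\Delta_0+F(1-e^{-\beta F})(1-w)\,e^{\beta b}\big].$$

This diverges when $\Delta_0\le b$, so (4.4) cannot be weakened.

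**Example C.3 (dissipation at absolute zero).** Put at each site a copy of a finite jump process whose zero-temperature limit has a single closed class, for instance a driven three-state rotor. Use one move type per oriented edge. Two versions in different states then move independently until they meet, and the meeting time has an exponential tail. Proposition 4.4(a) applies.

Let $\alpha$ include the strengths of finite-range interactions that respect the assumptions of Section 2 and vanish at $\alpha_0$. Theorem 4.2 then covers all sufficiently weak interactions. For the rotors, the specific heat vanishes although the dissipated power per site stays positive.

**Proof of Theorem 4.6.** Let $E$ be $\Delta/2$ times the number of particles. The weight $e^{-\beta E}$ is reversible for the pair moves. It depends only on the particle number, so it is also stationary for hopping on a ring. It concentrates exponentially fast on the empty configuration, which gives Conditions 1a and 1b of [1], locally uniformly in $F$ and $\Delta$.

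Condition 2 asks that the exponential weights $\phi(\overline H)$ of certain subgraphs do not exceed the largest such weight $\phi^*$ of a rooted spanning tree. Every configuration can be emptied by right hops and annihilations, whose rates tend to $1$. Hence $\phi^*=0$. All rates are at most $1$, so $\phi(\overline H)\le0$.

Regard the particles as domain walls of spins $\sigma_j=\pm1$. The dynamics is then that of the directed Ising chain [19]. The spin $\sigma_j$ flips at rate

$$\tfrac12\big[1-\sigma_j(\gamma_-\sigma_{j-1}+\gamma_+\sigma_{j+1})\big],$$

where

$$\gamma:=\gamma_-+\gamma_+=\tanh\frac{\beta\Delta}2=\frac{2y}{1+y^2},\qquad v:=\gamma_--\gamma_+=\tanh\frac{\beta F}2.$$

The functions $\Phi_l=\sum_j\sigma_j\sigma_{j+l}$ satisfy $\Phi_0=\Phi_n=n$ and

$$L\Phi_l=-2\Phi_l+\gamma(\Phi_{l-1}+\Phi_{l+1}),\qquad 0<l<n.\tag{C.1}$$

Taking stationary averages gives $\langle\Phi_l\rangle=n(y^l+y^{n-l})/(1+y^n)$.

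The numbers of possible right and left hops both equal $(n-\Phi_2)/4$. Hence

$$\mathcal P=-LE+\frac{Fv}4(n-\Phi_2),\qquad E=\frac\Delta4(n-\Phi_1).$$

Let $g_n$ be the inverse of the tridiagonal matrix on $\{1,\dots,n-1\}$ with diagonal entries $2$ and off-diagonal entries $-\gamma$. By (C.1),

$$V=E-\langle E\rangle-\frac{Fv}4\sum_lg_n(2,l)\big(\Phi_l-\langle\Phi_l\rangle\big),$$

and therefore

$$C_n=\partial_T\langle E\rangle-\frac{Fv}4\sum_lg_n(2,l)\,\partial_T\langle\Phi_l\rangle .\tag{C.2}$$

For fixed $n$, both $g_n$ and $\partial_y\langle\Phi_l\rangle$ remain bounded as $T\downarrow0$. Since $\partial_Ty=-\beta^2\Delta(1-y^2)/4$ tends to zero, $C_n\to0$.

For fixed $T>0$ and $n\to\infty$, $g_n(2,l)$ increases to the half-line Green function

$$g(2,l)=\frac{1+y^2}{2(1-y^2)}\big(y^{|l-2|}-y^{l+2}\big).$$

The quantities $n^{-1}\partial_y\langle\Phi_l\rangle$ are bounded uniformly in $l$ and $n$, and converge to $ly^{l-1}$. Dominated convergence thus applies to (C.2). Summing the series gives

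$$\sum_{l\ge1}g(2,l)\,l\,y^{l-1}=\frac{y(1+y^2)(3-y^2)}{2(1-y^2)^2},$$

which yields (4.5). The asymptotics follows from $1-y^2\sim4e^{-\beta\Delta/2}$. ∎

The stationary measure in this example is that of the equilibrium Ising chain, for every $F$. The failure of the Third Law is therefore purely dynamical.
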